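\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\fq{\mathfrak{q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title{Long arithmetic progressions in product sets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhelezov conjectured that if $\cB\subset\F_p$ and $|\cB|<c\sqrt p$,
then every arithmetic progression in the product set $\cB\cB$ has at
most $|\cB|^{1+o(1)}$ terms. We disprove this for all large primes,
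with sets of size $p^{\theta}$ for any fixed $1/3<\theta<1/2$. We also
show that the conjectured bound is true when $|\cB|=p^{o(1)}$, and we
save a power over the trivial bound $|\cB|^2$ whenever
$|\cB|\le p^{1/2-\e}$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $\F_p=\Z/p\Z$. For
$\cA,\cB\subset\F_p$, a positive integer $k$ and $\lambda\in\F_p$ we
write
$$
\cA\cB=\{ab:\ a\in\cA,\ b\in\cB\},\qquad
k\cA=\{a_1+\ldots+a_k:\ a_i\in\cA\},
$$
and $\lambda*\cA=\{\lambda a:\ a\in\cA\}$. The terms of an arithmetic
progression are always assumed to be distinct, and a progression with
difference $1$ is called an interval. Let $L_p(n)$ be the greatest
length of an arithmetic progression contained in $\cB\cB$ for some
$\cB\subset\F_p$ with $|\cB|\le n$. Plainly $n\le L_p(n)\le n^2$ for
$n\le p$.

The corresponding problem in characteristic zero was studied by
Zhelezov~\cite{Zh1,Zh2,Zh3}. For sets of $n$ positive integers he
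showed that the greatest length has order $n\log n$. For sets of
complex numbers he obtained the bound $O(n^{3/2})$, and the bound
$O(n^{1+\e})$ under the generalized Riemann hypothesis. As noted
in~\cite{Zh1}, a theorem of Grosu~\cite{Gr} then gives
$L_p(n)=O(n^{3/2})$ for $n$ up to a constant multiple of
$\log\log\log p$. We know of no earlier power saving over the bound
$n^2$ when $n$ is a fixed power of $p$. The more rigid situation in
which a progression is equal to a product set was treated by
Shparlinski~\cite{Sh} and by Garaev and Konyagin~\cite{GK}.

If $g$ is a primitive root and $h=\lceil\sqrt p\,\rceil$, then
\begin{equation}
\label{eqn:whole}
\cB\cB=\F_p\quad\text{for}\quad
\cB=\{0\}\cup\{g^i,\ g^{hi}:\ 0\le i<h\}.
\end{equation}
So $L_p(n)$ has order $n^2$ at $n=2h+1$.
Zhelezov~\cite[Conjecture~1]{Zh1} predicted that below this order of
magnitude prime fields behave like the integers.

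\begin{conj}
There is an absolute constant $c>0$ such that $L_p(n)\le n^{1+o(1)}$
as $n\to\infty$, provided that $n<c\sqrt p$.
\end{conj}

Our main result shows that the conjecture is false.

\begin{theorem}
\label{thm:main}
Let $p$ be sufficiently large and let $A$ be an integer with
$p^{1/3}\le A\le p^{1/2}$. There is a set $\cB\subset\F_p$ with
$|\cB|\le100A\log p$ such that $\cB\cB$ contains an interval of
$\lfloor A^{5/2}p^{-1/2}\rfloor$ elements.
\end{theorem}

Together with the bound $L_p(n)\ge n$, this gives
$$
L_p(n)\gg\frac{n^{5/2}}{p^{1/2}(\log p)^{5/2}}\qquad(n\le\sqrt p\,).
$$
For $n=\lfloor p^\theta\rfloor$ the right-hand side is
$n^{(5\theta-1)/(2\theta)+o(1)}$, and the exponent exceeds $1$ as soon
as $\theta>1/3$. For $n$ of order $\sqrt p$ we get progressions of
length $n^{3/2+o(1)}$, however small the constant $c$ is.

In a narrower range every progression yields a counterexample.

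\begin{theorem}
\label{thm:every}
Let $\e>0$ and $p>p_0(\e)$. Every arithmetic progression
$\cP\subset\F_p$ of $N$ terms is contained in $\cB\cB$ for some
$\cB\subset\F_p$ with
$$
|\cB|\le N^{2/11}p^{4/11+\e}.
$$
\end{theorem}

For example, if $N=\lfloor\sqrt p\rfloor$, then the residues
$1,2,\ldots,N$ all lie in the product set of a set with at most
$N^{10/11+o(1)}$ elements. A set of positive integers with the same
property in $\Z$ must contain every prime up to $N$.

In the opposite direction, the conjectured estimate does hold for
$n=p^{o(1)}$. This follows from the next theorem on letting $k$ grow.

\begin{theorem}
\label{thm:small}
For any integer $k\ge2$ and any $n<p^{1/(8k^2)}$ we have
$$
L_p(n)\ll_k n^{1+2/(k-1)}.
$$
\end{theorem}

Finally, progressions of length $n^{2-o(1)}$, as in~\eqref{eqn:whole},
can occur only when $n\ge p^{1/2-o(1)}$.

\begin{theorem}
\label{thm:saving}
There is an absolute constant $c_0>0$ such that for $0<\e<1/2$ and
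$n\le p^{1/2-\e}$ we have
$$
L_p(n)\ll_\e n^{2-c_0\e^2}.
$$
\end{theorem}

These results do not determine the order of $L_p(n)$. In particular,
we leave open whether $L_p(n)=n^{1+o(1)}$ for $n=\lfloor
p^\theta\rfloor$ with fixed $0<\theta\le1/3$.

Let us outline the arguments. For Theorems~\ref{thm:main}
and~\ref{thm:every} we write almost every residue as a fraction $a/v$
of small height times an element of one of several randomly placed
intervals. The family of all these fractions is too large, but only a
small part of it is needed to represent the elements of a given
interval. For Theorems~\ref{thm:small} and~\ref{thm:saving} we lift the
progression to characteristic zero, where many of its terms have a
large prime factor. In Theorem~\ref{thm:saving} the lifting is done by
extracting a complete product set which lies in a short interval, and
applying to it Bourgain's sum-product estimate and Freiman's theorem by
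a method from~\cite{GK}.

We write $[-H,H]$ both for the set of integers of absolute value at
most $H$ and for its image in $\F_p$. No attempt is made to optimize
the numerical constants.

\section{The case of algebraic numbers}

The two lemmas of this section are related to a lemma of
Cassels~\cite{Ca}, but we need them uniformly in the height of $\xi$.
The proof combines Chebyshev's method with the deletion argument of
Erd\H os~\cite{Er}.

\begin{lemma}
\label{lem:prime}
Let $0<\eta<1$, let $\xi$ be an algebraic number of degree at most $k$,
and let $N>N_0(k,\eta)$. For at least $\eta N/2$ integers $x\in[1,N]$
we have $\xi+x\ne0$ and $\ord_\fq(\xi+x)>0$ for some prime ideal $\fq$
of $\Q(\xi)$ lying over a rational prime $q>N^{1-\eta}$.
\end{lemma}

\begin{proof}
Put $z=N^{1-\eta}$. Let $\cS$ be the set of integers $x\in[1,N]$ with
$\xi+x\ne0$ for which no such ideal exists; we may suppose that $\cS$
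is not empty. For each prime ideal $\fq$ over a prime $q\le z$, choose
$x_\fq\in\cS$ for which $\ord_\fq(\xi+x_\fq)$ is greatest. Delete all
the $x_\fq$ from $\cS$, and delete also every $x$ such that
$|\xi'+x|<N/\log N$ for some conjugate $\xi'$ of $\xi$. The remaining
set $\cS'$ satisfies
$$
|\cS|\le|\cS'|+kz+k(2N/\log N+1).
$$

Let $\Pi=\prod_{x\in\cS'}(\xi+x)$. If $\fq$ lies over $q>z$, then
$\ord_\fq\Pi\le0$. If $\fq$ lies over $q\le z$, then
$\ord_\fq(\xi+x)\le\ord_\fq(x-x_\fq)$ for all $x\in\cS'$. The product
of these differences $x-x_\fq$ divides $(x_\fq-1)!\,(N-x_\fq)!$, which
divides $N!$. Hence $\ord_\fq\Pi\le\ord_\fq N!$.

Let $W$ be the largest divisor of $N!$ composed of primes $q\le z$. We
have shown that $W/\Pi$ is a nonzero algebraic integer. Its norm is at
least $1$ in absolute value, so $(N/\log N)^{|\cS'|}\le W$. By
Mertens' estimate,
$$
\log W\le N\sum_{q\le z}\frac{\log q}{q-1}=(1-\eta)N\log N+O(N).
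$$
Therefore $|\cS|\le(1-\eta+o(1))N$ uniformly in $\xi$, and the lemma
follows.
\end{proof}

\begin{lemma}
\label{lem:indep}
Under the hypotheses of Lemma~\ref{lem:prime} there is a set $\cX$ of
at least $\eta N^{1-\eta}/6$ integers in $[1,N]$ such that the numbers
$\xi+x$, $x\in\cX$, are nonzero and multiplicatively independent.
\end{lemma}

\begin{proof}
To each $x$ given by Lemma~\ref{lem:prime} attach one such ideal
$\fq(x)$, lying over $q(x)$. Join two of these integers $x\ne x'$ if
$q(x)$ or $q(x')$ divides $x-x'$. The resulting graph has average
degree at most $2N^\eta$. By Tur\'an's theorem it has an independent
set $\cX$ with
$$
|\cX|\ge\frac{\eta N/2}{2N^\eta+1}\ge\frac{\eta N^{1-\eta}}6.
$$
For distinct $x,x'\in\cX$ we have $\ord_{\fq(x)}(\xi+x)>0$ and
$\ord_{\fq(x)}(x'-x)=0$, whence $\ord_{\fq(x)}(\xi+x')=0$. This gives
the multiplicative independence.
\end{proof}

\section{Some combinatorial lemmas}

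We begin by quoting three known results.

\begin{lemma}
\label{lem:BS}
Let $k\ge2$. A graph on $m$ vertices without a cycle of length $2k$ has
$O_k(m^{1+1/k})$ edges.
\end{lemma}

\begin{lemma}
\label{lem:Bourgain}
If each of the sets $\cX,\cY\subset\F_p$ has a nonzero element, then
$$
|8(\cX\cY)-8(\cX\cY)|\ge\frac12\min\{|\cX||\cY|,\ p-1\}.
$$
\end{lemma}

\begin{lemma}
\label{lem:Freiman}
If $\cZ\subset\F_p$ satisfies $|\cZ|<p/35$ and $|2\cZ|<2.4|\cZ|-3$,
then some arithmetic progression of at most $|2\cZ|-|\cZ|+1$ terms
contains $\cZ$.
\end{lemma}

These are due to Bondy and Simonovits~\cite{BS}, Bourgain~\cite{Bo} and
Freiman (see~\cite[Theorem~2.11]{Na}), respectively. The next two
lemmas adapt arguments of Garaev and Konyagin~\cite[Section~4]{GK}.
There the quantities corresponding to $R$ and $\rho$ are bounded,
whereas we need polynomial dependence on them.

\begin{lemma}
\label{lem:AP}
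Let $\cX,\cD\subset\F_p$ have at least $35$ elements each, and let
$\cX\cD\subset[-M,M]$, where $M$ is a positive integer. Suppose that
for some $R\ge1$
$$
M\le R|\cX||\cD|,\qquad (66R)^9M<p-1.
$$
Then $\lambda*\cX\subset[-(66R)^9|\cX|,\,(66R)^9|\cX|]$ for some
$\lambda\in\F_p^*$.
\end{lemma}

\begin{proof}
Put $\cX_0=\cX\cup\{0\}$ and let $\nu$ be the least integer with
$1.1^\nu>66R$. As $\log2/\log1.1<7.3$, we have $2^\nu\le(66R)^8$. For
$1\le k\le2^\nu$ the set $(k\cX_0)\cD$ lies in $[-kM,kM]$, so
Lemma~\ref{lem:Bourgain} gives
$$
\min\{|k\cX_0||\cD|,\ p-1\}\le2(32kM+1)\le66kM<p-1.
$$
Consequently
\begin{equation}
\label{eqn:growth}
|k\cX_0|\le66Rk|\cX|\quad\text{and}\quad|k\cX_0|<p/35
\qquad(1\le k\le2^\nu).
\end{equation}
In particular $|2^\nu\cX_0|<2.2^\nu|\cX_0|$. Hence for some
$0\le j<\nu$ the set $\cZ=2^j\cX_0$ satisfies
$$
|2\cZ|\le2.2|\cZ|<2.4|\cZ|-3.
$$
By Lemma~\ref{lem:Freiman} and~\eqref{eqn:growth}, $\cZ$ lies in a
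progression of at most $|2\cZ|\le(66R)^9|\cX|$ terms. This progression
contains both $0$ and $\cX$, and we take $\lambda$ to be the inverse of
its difference.
\end{proof}

\begin{lemma}
\label{lem:fraction}
Let $\Gamma$ be a set of $m\ge2$ integers in $[-H,H]$, and put
$\rho=4H/m$. Suppose that $b\in\F_p$ satisfies
$(\gamma-\gamma')b\in[-N,N]$ for all $\gamma,\gamma'\in\Gamma$, and
that $3\rho^2N<p$. Then there are integers $w,s$ with
$$
wb\equiv s\pmod p,\qquad1\le w\le\rho,\qquad|s|\le3\rho N/m.
$$
\end{lemma}

\begin{proof}
Let $\gamma_1<\ldots<\gamma_m$ be the elements of $\Gamma$, and let
$1\le j\le m/2$. The sequence
$\gamma_1,\gamma_{1+j},\gamma_{1+2j},\ldots$ has
$\lfloor(m-1)/j\rfloor\ge m/(2j)$ consecutive differences. Each is at
least $j$ and their sum is at most $2H$. Taking the smallest, we obtain
integers $w_j,s_j$ with
$$
w_jb\equiv s_j\pmod p,\qquad j\le w_j\le\rho j,\qquad|s_j|\le N.
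$$

We show by induction that $s_jw_1=s_1w_j$. If this holds for some $j$,
then
\begin{equation}
\label{eqn:s1}
|s_1|\le\rho N/j.
\end{equation}
If also $j+1\le m/2$, then $s_{j+1}w_1-s_1w_{j+1}$ is a multiple of $p$
of absolute value at most $\rho N+2\rho^2N<p$, so it vanishes. This
completes the induction. Now use~\eqref{eqn:s1} with
$j=\lfloor m/2\rfloor\ge m/3$, and take $w=w_1$, $s=s_1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:every}}

In this section $p$ is large, and $A$ and $N$ are integers such that
\begin{equation}
\label{eqn:range}
p^{1/3}\le A\le p^{1/2},\qquad A\le N\le A^{5/2}p^{-1/2}.
\end{equation}
Put $V=\lceil p/A^2\rceil$ and $M=\lfloor VN/A\rfloor$. Then
\begin{equation}
\label{eqn:VM}
\frac p{A^2}\le V\le\frac{2p}{A^2},\qquad
\frac{VN}{2A}\le M\le\frac{VN}A,\qquad AV<p,\qquad M<p.
\end{equation}
Consider the set
$$
\cY=\{v/a:\ 1\le a\le A,\ 1\le v\le V,\ \gcd(a,v)=1\}\subset\F_p^*,
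$$
and let $F=|\cY|$. Since $AV<p$, different pairs $(a,v)$ give different
residues. At most $AV\sum_{d\ge2}d^{-2}<2AV/3$ pairs fail to be
coprime, so
\begin{equation}
\label{eqn:F}
AV/3\le F\le AV.
\end{equation}

For $x\in\F_p$ let $Q(x)$ be the number of ordered pairs of distinct
$y,y'\in\cY$ with $x(y-y')\in[-M,M]$. Call $x$ \emph{regular} if
$Q(x)\le F/2$, and \emph{irregular} otherwise.

\begin{lemma}
\label{lem:cover}
Suppose that the interval $\cI=\{\alpha+1,\ldots,\alpha+N\}\subset\F_p$
has $E$ irregular elements. Then for any $d\in\F_p^*$ there is a set
$\cB\subset\F_p$ with
$$
d*\cI\subset\cB\cB,\qquad|\cB|\le90A\log p+E+1.
$$
\end{lemma}

\begin{proof}
If no element of $\cI$ is regular, take $\cB=(d*\cI)\cup\{1\}$.
Otherwise, for a regular $x\in\cI$ put
$$
\Theta(x)=\{xy-m:\ y\in\cY,\ 1\le m\le M\}.
$$
At least $F/2$ elements $y\in\cY$ are not the first entry of any pair
counted by $Q(x)$. For these $y$ the blocks $xy-\{1,\ldots,M\}$ are
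pairwise disjoint. Thus $|\Theta(x)|\ge FM/2$, and in particular
$FM\le2p$. It follows that
$$
J:=\Bigl\lceil\frac{4p\log p}{FM}\Bigr\rceil\le\frac{6p\log p}{FM}.
$$

Choose $\theta_1,\ldots,\theta_J\in\F_p$ independently and uniformly at
random. Let
$$
\cS=\{\theta_j+m:\ 1\le j\le J,\ 1\le m\le M\}.
$$
Let $\cT$ consist of the residues $a/v$, with $(a,v)$ as in the
definition of $\cY$, such that
\begin{equation}
\label{eqn:select}
a\theta_j-v\alpha\in[-VN,VN]\quad\text{for at least one }j.
\end{equation}

Suppose that $x=\alpha+i\in\cI$ is regular and that
$\theta_j\in\Theta(x)$ for some $j$, say $\theta_j=xv/a-m$. Then in
$\F_p$
$$
x=\frac av\,(\theta_j+m),\qquad a\theta_j-v\alpha=vi-am.
$$
Both $vi$ and $am$ are integers between $1$ and $VN$, because
$AM\le VN$. So~\eqref{eqn:select} holds, and $x\in\cT\cS$. The
probability that no $\theta_j$ belongs to $\Theta(x)$ is at most
$$
\Bigl(1-\frac{FM}{2p}\Bigr)^J\le p^{-2}.
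$$
Hence, with probability at least $1-1/p$, the set $\cT\cS$ contains all
regular elements of $\cI$.

It remains to estimate the sizes. By~\eqref{eqn:VM} and~\eqref{eqn:F},
$$
|\cS|\le JM\le\frac{18p\log p}{AV}\le18A\log p.
$$
For fixed $a,v,j$ the residue $a\theta_j-v\alpha$ is uniformly
distributed, so the expectation of $|\cT|$ is at most
$$
JF\,\frac{2VN+1}p\le\frac{18VN\log p}M\le36A\log p.
$$
Therefore $|\cT|\le72A\log p$ with probability at least $1/2$. Fix a
choice of the $\theta_j$ for which both events occur. Let $\cB$ consist
of $\cS$, $d*\cT$, the element $1$, and the elements $dx$ with
$x\in\cI$ irregular. This set has the required properties.
\end{proof}

We now deduce Theorem~\ref{thm:main}. Take
$N=\lfloor A^{5/2}p^{-1/2}\rfloor$. Then~\eqref{eqn:range} holds, since
$A^{3/2}\ge p^{1/2}$. A pair $y\ne y'$ is counted by $Q(x)$ for at most
$2M$ nonzero values of $x$, so
$$
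\sum_{x\ne0}Q(x)\le2MF^2.
$$
Hence the number of irregular elements of $\F_p$ is at most
$4FM+1\le5V^2N$. Averaging over $\alpha\in\F_p$, we find an interval of
$N$ elements for which
$$
E\le\frac{5V^2N^2}p\le\frac{20pN^2}{A^4}\le20A.
$$
Lemma~\ref{lem:cover} with $d=1$ covers this interval by $\cB\cB$, where
$$
|\cB|\le90A\log p+20A+1\le100A\log p.
$$
Theorem~\ref{thm:main} is proved.

\bigskip

We turn to Theorem~\ref{thm:every}. Write $\cP=d*\cI$ with $\cI$ an
interval, and put
$$
A=\lceil N^{2/11}p^{4/11+\e/2}\rceil.
$$
It suffices to find $\cB$ with $|\cB|\le100A\log p$. If $A>N$, take
$\cB=\cP\cup\{1\}$, and if $A>p^{1/2}$, use~\eqref{eqn:whole}. In the
remaining case
\begin{equation}
\label{eqn:Nsmall}
A\le N\le A^{11/2}p^{-2-\e}\le A^{5/2}p^{-1/2},
\end{equation}
so~\eqref{eqn:range} holds. By Lemma~\ref{lem:cover} it is enough to
show that every $x\ne0$ is regular.

For $\mu\in\F_p^*$ let $\omega(\mu)$ be the number of solutions of
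$$
\frac va-\frac{v'}{a'}\equiv\mu\pmod p,\qquad
1\le a,a'\le A,\quad1\le v,v'\le V.
$$
We bound it by a device of Heath-Brown~\cite{HB}; see also~\cite{CG}.
Let $W=(pA/V)^{1/2}$, so that $1\le W<p$. By Dirichlet's approximation
theorem there are integers $g,h$ with
$$
g\equiv\mu h\pmod p,\qquad1\le h\le W,\qquad0<|g|\le p/W.
$$
Every solution satisfies $gaa'-h(va'-v'a)=\ell p$ with an integer
$\ell$ such that
$$
|\ell|\le\frac{A^2}W+\frac{WAV}p=2\Bigl(\frac{A^3V}p\Bigr)^{1/2}
\le3A^{1/2}.
$$
This equation can be rewritten as
$$
(ga-hv)(ga'+hv')=g\ell p-h^2vv'.
$$
The right-hand side is at most $p^{O(1)}$ in absolute value, and it is
nonzero because $p\nmid hvv'$. By the divisor bound, each choice of
$v,v',\ell$ leaves at most $p^{o(1)}$ pairs $(a,a')$. Thus
$\omega(\mu)\le V^2A^{1/2}p^{o(1)}$, uniformly in $\mu$.

For $x\ne0$ we now get from~\eqref{eqn:VM}, \eqref{eqn:F}
and~\eqref{eqn:Nsmall} that
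$$
\frac{Q(x)}F\le\frac1F\sum_{0<|m|\le M}\omega(m/x)
\le\frac{MV}{A^{1/2}}\,p^{o(1)}
\le\frac{Np^{2+o(1)}}{A^{11/2}}\le p^{-\e+o(1)}.
$$
So $x$ is regular once $p>p_0(\e)$, which proves
Theorem~\ref{thm:every}.

\section{Proof of Theorems~\ref{thm:small} and~\ref{thm:saving}}

Let $|\cB|\le n$, and suppose that $\cB\cB$ contains the progression
$d(\alpha+x)$, $1\le x\le N$. Then $N\le n^2$, and we may assume that
$N$ is large in terms of $k$ or $\e$. For every $x$ with $\alpha+x\ne0$
in $\F_p$, fix one representation
$$
\alpha+x=ab,\qquad a\in d^{-1}*\cB,\quad b\in\cB.
$$
As in~\cite{Zh1}, we regard the chosen pairs $(a,b)$ as the edges of a
bipartite graph $G$, and call $x$ the label of $(a,b)$. Each of the two
vertex classes consists of at most $n$ nonzero residues. Different
edges have different labels, and all but at most one of the integers
$1,\ldots,N$ occur as labels.

We start with Theorem~\ref{thm:small}. The passage to a number field
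uses resultants, in the manner of Bourgain, Garaev, Konyagin and
Shparlinski~\cite{BGKS}. A cycle of length $2k$ in $G$, with
consecutive labels $x_1,y_1,\ldots,x_k,y_k$, defines the polynomial
$$
P(Z)=\prod_{i=1}^k(Z+x_i)-\prod_{i=1}^k(Z+y_i)\in\Z[Z].
$$
It is nonzero, since the labels are distinct, and its degree is less
than $k$. At $Z=\alpha$ both products reduce to the product of the
vertices of the cycle, so $P(\alpha)=0$ in $\F_p$. The sum of the
absolute values of the coefficients of $P$ is at most
$H=2(N+1)^k\le n^{4k}$, and $H^{2k}<p$ by hypothesis. In particular,
the content of $P$ is prime to $p$ and $P$ is not constant.

If $G$ has no cycle of length $2k$, the result follows from
Lemma~\ref{lem:BS}. Otherwise fix one such cycle. Its polynomial has a
nonconstant irreducible factor $f\in\Z[Z]$ with $f(\alpha)=0$ in
$\F_p$. The Mahler measure of $f$ satisfies $\mathrm M(f)\le H$. Let
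$\xi$ be a complex root of $f$.

For the polynomial $P$ of any cycle of length $2k$, the resultant
$\Res(f,P)$ lies in the ideal of $\Z[Z]$ generated by $f$ and $P$, and
so it is divisible by $p$. On the other hand,
$$
|\Res(f,P)|\le H^{\deg f}\,\mathrm M(f)^{\deg P}\le H^{2k}<p.
$$
Thus the resultant is zero. As $f$ is irreducible, $P(\xi)=0$, that is,
$$
(\xi+x_1)\cdots(\xi+x_k)=(\xi+y_1)\cdots(\xi+y_k).
$$

Let $\cX$ be given by Lemma~\ref{lem:indep} with $\eta=1/k$. By the
last identity, the edges with labels in $\cX$ form no cycle of length
$2k$. Lemma~\ref{lem:BS} yields $N^{1-1/k}\ll_k n^{1+1/k}$, which is
the assertion of Theorem~\ref{thm:small}.

\bigskip

It remains to prove Theorem~\ref{thm:saving}. In view of
Theorem~\ref{thm:small} with $k=5$, we may suppose that
$p^{1/200}\le n\le p^{1/2-\e}$. We may also suppose that $p$ is large
in terms of $\e$. Put
$$
\tau=10^{-5}\e,\qquad T=\lceil p^\tau\rceil,\qquad
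K=\frac18\,p^{\tau^2/2},\qquad
r=\Bigl\lfloor\frac{\log p}{\log T}\Bigr\rfloor.
$$
Then $K\ge1$, $T\ge100$, and
\begin{equation}
\label{eqn:T}
T^{200}\le n,\qquad T^{200}n^2\le p,\qquad r<(8K)^{r+1}\le T,
\end{equation}
where the last inequality follows from $r+1\le2/\tau$.

\begin{lemma}
\label{lem:lift}
Any set of at least $n^2/K$ edges of $G$ contains an edge whose label
$x$ satisfies
$$
w(\alpha+x)\equiv st\pmod p
$$
for some integers $w,s,t$ with
$$
1\le w\le T^{58},\qquad0<|s|\le T^{61}n,\qquad0<|t|\le T^{54}n.
$$
\end{lemma}

\begin{proof}
In the graph formed by the given edges, delete vertices of degree less
than $n/(4K)$ one at a time, for as long as possible. At most
$n^2/(2K)$ edges are lost. We are left with a nonempty graph of minimum
degree at least $n/(4K)$, and the rest of the proof takes place in this
graph.

Consider sequences $a_1,\ldots,a_i$ of vertices of the first class with
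the following two properties:
\begin{itemize}
\item[(i)] the $T^i$ sums $h_1a_1+\ldots+h_ia_i$ with integers
$0\le h_j<T$ are distinct in $\F_p$;
\item[(ii)] the set $\cB'$ of vertices of the second class adjacent to
all of $a_1,\ldots,a_i$ has at least $n(8K)^{-i-1}$ elements.
\end{itemize}
The empty sequence has both properties, and (i) forces $i\le r$. Fix a
longest such sequence. By~\eqref{eqn:T}, $|\cB'|\ge n/T$.

At least $|\cB'|n/(4K)$ edges meet $\cB'$. Vertices having fewer than
$|\cB'|/(8K)$ neighbours in $\cB'$ account for at most $|\cB'|n/(8K)$
of them. Hence at least $n/(8K)$ vertices $a$ have at least
$|\cB'|/(8K)$ neighbours in $\cB'$. Appending such a vertex to our
sequence preserves (ii), and so it must destroy (i). This means that
$$
ha=h_1a_1+\ldots+h_ia_i
$$
for some integers with $1\le h<T$ and $|h_j|<T$. One value of $h$
serves for a set $\cX$ of at least $n/(8KT)\ge n/T^2$ of these
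vertices.

Fix $b_0\in\cB'$ and put $\cD=h*(\cB'-b_0)$, so that $|\cD|\ge n/T$.
For $b\in\cB'$ the residue $a_j(b-b_0)$ is a difference of two labels,
and hence lies in $[-N,N]$. Therefore
$$
\cX\cD\subset[-rTN,rTN]\subset[-T^2n^2,T^2n^2].
$$
We apply Lemma~\ref{lem:AP} with $M=T^2n^2$ and $R=T^5$. Its hypotheses
follow from~\eqref{eqn:T}, as $(66R)^9\le T^{54}$. We obtain
$\lambda\in\F_p^*$ such that
$$
\lambda*\cX\subset[-H,H],\qquad H=T^{54}n.
$$

Every vertex of $\cX$ has degree at least $n/T$. So some vertex $b$ has
$m\ge|\cX|/T\ge n/T^3$ neighbours $a\in\cX$. Let $\Gamma$ be the set of
integers in $[-H,H]$ which represent the corresponding residues
$\lambda a$. For $\gamma,\gamma'\in\Gamma$ the residue
$(\gamma-\gamma')\lambda^{-1}b$ is again a difference of two labels.
Here $\rho=4H/m\le4T^{57}$, so $3\rho^2N<p$, and
Lemma~\ref{lem:fraction} provides integers $w,s$ with
$$
w\lambda^{-1}b\equiv s\pmod p,\qquad1\le w\le T^{58},\qquad
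|s|\le12T^{60}n\le T^{61}n.
$$
Take any neighbour $a\in\cX$ of $b$. Let $x$ be the label of $(a,b)$,
and let $t\in\Gamma$ represent $\lambda a$. Then
$w(\alpha+x)\equiv wab\equiv st\pmod p$. Since $wab\ne0$ in $\F_p$,
neither $s$ nor $t$ is zero.
\end{proof}

Suppose now that $N\ge9n^2/K$. Apply Lemma~\ref{lem:lift} to the set of
all edges of $G$, and put $u=st-wx$. Then
$$
w\alpha\equiv u\pmod p,\qquad1\le w\le T^{58},\qquad|u|\le T^{116}n^2.
$$
Let $\xi=u/w\in\Q$. By Lemma~\ref{lem:prime} with $\eta=1/4$, at least
$N/8-1\ge n^2/K$ edges have a label $x'$ such that $\ord_q(\xi+x')>0$
for some prime $q>N^{3/4}$. Apply Lemma~\ref{lem:lift} a second time,
to these edges. We get such a label $x'$, together with integers
$w',s',t'$ and $u'=s't'-w'x'$ which obey the same bounds as before and
satisfy $w'\alpha\equiv u'\pmod p$.

The integer $uw'-u'w$ is divisible by $p$, and its absolute value is at
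most $2T^{174}n^2<p$. Hence $u'/w'=\xi$, and
$$
w'(\xi+x')=s't'
$$
holds in $\Q$. The prime $q$ belonging to $x'$ must therefore divide
one of the nonzero integers $s',t'$. It follows that
$$
(n^2/T)^{3/4}\le N^{3/4}<q\le T^{61}n,
$$
whence $n<T^{124}$, contrary to~\eqref{eqn:T}. We conclude that
$$
N<\frac{9n^2}K=72n^2p^{-\tau^2/2}\le72n^{2-\tau^2}.
$$
Thus Theorem~\ref{thm:saving} holds with $c_0=10^{-10}$.

\begin{thebibliography}{99}

\bibitem{BS} J.~A.~Bondy and M.~Simonovits, `Cycles of even length in
graphs', {\it J. Combin. Theory Ser. B} {\bf 16} (1974), 97--105.

\bibitem{Bo} J.~Bourgain, `Multilinear exponential sums in prime fields
under optimal entropy condition on the sources', {\it Geom. Funct.
Anal.} {\bf 18} (2009), 1477--1502.

\bibitem{BGKS} J.~Bourgain, M.~Z.~Garaev, S.~V.~Konyagin and
I.~E.~Shparlinski, `On congruences with products of variables from
short intervals and applications', {\it Proc. Steklov Inst. Math.}
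{\bf 280} (2013), 61--90.

\bibitem{Ca} J.~W.~S.~Cassels, `Footnote to a note of Davenport and
Heilbronn', {\it J. London Math. Soc.} {\bf 36} (1961), 177--184.

\bibitem{CG} J.~Cilleruelo and M.~Z.~Garaev, `Concentration of points
on two and three dimensional modular hyperbolas and applications',
{\it Geom. Funct. Anal.} {\bf 21} (2011), 892--904.

\bibitem{Er} P.~Erd\H os, `On consecutive integers', {\it Nieuw Arch.
Wisk.} (3) {\bf 3} (1955), 124--128.

\bibitem{GK} M.~Z.~Garaev and S.~V.~Konyagin, `Multiplicative
decomposition of arithmetic progressions in prime fields', {\it J.
Number Theory} {\bf 145} (2014), 540--553; arXiv:1309.6980.

\bibitem{Gr} C.~Grosu, `$\F_p$ is locally like $\mathbb C$', {\it J.
London Math. Soc.} (2) {\bf 89} (2014), 724--744.

\bibitem{HB} D.~R.~Heath-Brown, `Almost-primes in arithmetic
progressions and short intervals', {\it Math. Proc. Cambridge Philos.
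Soc.} {\bf 83} (1978), 357--375.

\bibitem{Na} M.~B.~Nathanson, {\it Additive number theory: inverse
problems and the geometry of sumsets}, Springer, New York, 1996.

\bibitem{Sh} I.~E.~Shparlinski, `Additive decompositions of subgroups
of finite fields', {\it SIAM J. Discrete Math.} {\bf 27} (2013),
1870--1879.

\bibitem{Zh1} D.~Zhelezov, `Product sets cannot contain long arithmetic
progressions', {\it Acta Arith.} {\bf 163} (2014), 299--307.

\bibitem{Zh2} D.~Zhelezov, `Improved bounds for arithmetic progressions
in product sets', {\it Int. J. Number Theory} {\bf 11} (2015),
2295--2303; arXiv:1502.03704.

\bibitem{Zh3} D.~Zhelezov, `Discrete spheres and arithmetic
progressions in product sets', {\it Acta Arith.} {\bf 178} (2017),
235--248.

\end{thebibliography}

\end{document}
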